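\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title[Interpolation inequalities with a Coulomb term]{A short proof of the Gagliardo-Nirenberg and Caffarelli-Kohn-Nirenberg inequalities with a Coulomb term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Gagliardo-Nirenberg inequalities of Mallick and Nguyen in Sobolev-Coulomb spaces, for the whole range of parameters. To each dyadic layer of the function we attach one radius, chosen by the intermediate value theorem. This radius gives lower bounds for the Sobolev energy, the Coulomb energy, and the Lebesgue norm, and it cancels when the three bounds are multiplied. No maximal function, covering lemma, or embedding theorem is used. The weighted inequalities of Caffarelli-Kohn-Nirenberg type then follow by comparing the function with one of its dilates.
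\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is a family of inequalities which bound a Lebesgue norm by a Sobolev energy and a Coulomb energy. Such bounds arise in Hartree-Fock theory, in density functional theory, and in connection with Lieb-Thirring inequalities \cite{Lions87, LNP}. For an open set $\Omega \subset \R^d$, write
\[
S(g,\Omega) = \|g\|_{\dot W^{s,p}(\Omega)}^p =
\begin{cases}
\displaystyle \int_\Omega |g|^p \, dx & \text{if } s=0,\\[8pt]
\displaystyle \int_\Omega\int_\Omega \frac{|g(x)-g(y)|^p}{|x-y|^{d+sp}} \, dx \, dy & \text{if } 0<s<1,\\[10pt]
\displaystyle \int_\Omega |\nabla g|^p \, dx & \text{if } s=1,
\end{cases}
\]
and
\[
D(g,\Omega) = \int_\Omega\int_\Omega \frac{|g(x)|^q|g(y)|^q}{|x-y|^{d-\alpha}} \, dx \, dy.
\]
We omit $\Omega$ when $\Omega=\R^d$. For $s=1$, the energy is $+\infty$ if $g$ has no weak gradient. The inequalities in question read
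\begin{equation}\label{GN}
\|g\|_{L^\gamma(\R^d)} \le C \, S(g)^{\beta_1} D(g)^{\beta_2},
\end{equation}
and invariance under multiplication by constants and under dilations forces
\begin{equation}\label{scaling}
p\beta_1+2q\beta_2=1 \quad \text{and} \quad (d-sp)\beta_1+(d+\alpha)\beta_2=d/\gamma.
\end{equation}

The first instance of \eqref{GN}, with $d=\gamma=3$, $s=1$, and $p=q=\alpha=2$, goes back to Lions \cite{Lions81, Lions87}. For $p=2$, the theory was developed by Bellazzini, Frank, and Visciglia \cite{BFV} ($q=2$), by Mercuri, Moroz, and Van Schaftingen \cite{MMVS} ($s=1$), and by Bellazzini, Ghimenti, Mercuri, Moroz, and Van Schaftingen \cite{BGMMVS}. The result for general $p$ is the main theorem of Mallick and Nguyen \cite{MN}, and our first aim is to give a short proof of it.

\begin{thm}[{\cite[Theorem 1.1]{MN}}]\label{thm1}
Let $d\ge1$, $0\le s\le1$, $1<\gamma<\infty$, $1\le p,q<\infty$, $0<\alpha<d$, and $\beta_1,\beta_2>0$. Suppose that \eqref{scaling} holds and that
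\begin{equation}\label{cond}
(\beta_1+\beta_2)\gamma\ge1.
\end{equation}
Then there is a constant $C$, depending only on these parameters, such that \eqref{GN} holds for every compactly supported $g\in L^1(\R^d)$.
\end{thm}

\begin{remark}\label{rem-s}
Condition \eqref{cond} is necessary \cite{MN}. By \eqref{scaling}, it is equivalent to $sp\beta_1\ge\alpha\beta_2$. Thus the hypotheses can only be met when $s>0$.
\end{remark}

We next turn to the second main theorem of \cite{MN}, a weighted inequality modelled on that of Caffarelli, Kohn, and Nirenberg \cite{CKN}. Given real numbers $\alpha_{i,j}$ ($i,j=1,2$), set $\alpha_i=\alpha_{i,1}+\alpha_{i,2}$. Define $S_*(g,\Omega)$ by inserting in the integrand of $S(g,\Omega)$ the weight $|x|^{\alpha_{1,1}p}|y|^{\alpha_{1,2}p}$ if $0<s<1$, and the weight $|x|^{\alpha_1p}$ if $s\in\{0,1\}$. Define $D_*(g,\Omega)$ by inserting the weight $|x|^{\alpha_{2,1}q}|y|^{\alpha_{2,2}q}$ in that of $D(g,\Omega)$. For these weighted energies we omit $\Omega$ when $\Omega=\R^d\setminus\{0\}$. Finally, put
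\begin{equation}\label{mu}
\mu_1=d-sp+\alpha_1p, \qquad \mu_2=d+\alpha+\alpha_2q, \qquad \delta=\frac{\mu_2}{2q}-\frac{\mu_1}{p}.
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{MN}}]\label{thm2}
Let $d\ge1$, $0\le s\le1$, $1<\gamma<\infty$, $1\le p,q<\infty$, $0<\alpha<d$, and $\beta_1,\beta_2>0$ satisfy \eqref{scaling}. Let $1\le\gamma'\le\gamma$ and $\tau'\in\R$ be such that
\begin{equation}\label{kappa}
\kappa:=\tau'+d/\gamma'=\beta_1p\alpha_1+\beta_2q\alpha_2+d/\gamma.
\end{equation}
Suppose that
\begin{equation}\label{condA}
(\beta_1+\beta_2)\gamma'\ge1,
\end{equation}
or that
\begin{equation}\label{condB}
\delta\ne0 \quad \text{and} \quad (\beta_1+\beta_2)\gamma>1.
\end{equation}
Then, with a constant $C$ depending only on the parameters,
\begin{equation}\label{CKN}
\big\| |x|^{\tau'}g \big\|_{L^{\gamma'}(\R^d)} \le C \, S_*(g)^{\beta_1} D_*(g)^{\beta_2}
\end{equation}
in each of the following situations:
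\begin{enumerate}
\item[(i)] $\kappa>0$, and $g\in L^1(\R^d)$ has compact support;
\item[(ii)] $\kappa<0$, and $g\in L^1_{loc}(\R^d)$ vanishes near the origin.
\end{enumerate}
\end{thm}

Let us recall how \eqref{GN} has been proved. The argument of \cite{MMVS}, for $s=1$ and $p=2$, bounds $|g|$ pointwise by the maximal function of $|\nabla g|$ and a Riesz potential of $|g|^q$. That of \cite{BGMMVS}, for $p=2$, combines a fractional Gagliardo-Nirenberg inequality with a fractional chain rule. Both give first the case of equality in \eqref{cond}, and reach the other exponents by interpolation with classical inequalities. The maximal theorem behind the first argument is also unavailable when $p=1$. The proof of Theorem \ref{thm1} in \cite{MN}, which builds on \cite{Ng}, passes through a Poincar\'e inequality, a weak type estimate obtained from Vitali's covering lemma, truncations, and the good-$\lambda$ inequality for the Fefferman-Stein sharp function.

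\medskip
Our argument is the following. Take $u\ge0$ and a layer $E=\{2t<u\le4t\}$. Pick a point $x$ at random in $E$, and move it by a random vector $h$ with $|h|<r$. For a suitable $r$, the event $u(x+h)>t$ has probability exactly $1/2$. Then $E$ contributes at least a multiple of $t^{2q}r^\alpha|E|$ to the Coulomb energy. The complementary event costs a multiple of $t^pr^{-sp}|E|$ in Sobolev energy. Moreover, $\{u>t\}$ must have at least half the volume of a ball of radius $r$. We multiply these three bounds with the exponents $\beta_1$, $\beta_2$, and $\beta_1+\beta_2-1/\gamma$. Condition \eqref{cond} says that the last exponent is nonnegative, and \eqref{scaling} says that $r$ cancels. Summing over the layers ends the proof, for all exponents at once and including $s=p=1$.

Several ingredients have well-known ancestors. Working layer by layer is Maz'ya's truncation method \cite{Mazya}, also used in \cite{MN}; see \cite{BCLS} for a systematic account and \cite{SV} for the fractional case. Averaging at a scale that depends on the level is the basis of Ledoux's proof of improved Sobolev inequalities \cite{Ledoux}; see also \cite{CSC, CO}, and \cite{KM} for an inequality involving the $BV$ norm and a Riesz energy. Balls in which a set has density one half come from Gustin's boxing inequality \cite{Gustin} and its fractional version by Ponce and Spector \cite{PS}. There the radius varies from point to point, and a covering lemma is needed. Here the density is one half only on average over a layer, so one radius serves the whole layer.

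For Theorem \ref{thm2} we use dyadic annuli, as do Nguyen and Squassina \cite{NS} and Mallick and Nguyen \cite{MN}, and we borrow from these works the perturbation of the exponents under \eqref{condB}. In place of their recursion on the means over consecutive annuli, we apply Theorem \ref{thm1} to the positive part of $u(x)-u(2^{\pm1}x)$. This treats (i) and (ii) together.

\medskip
Theorem \ref{thm1} is proved in Section \ref{sect-GN}, and Theorem \ref{thm2} in Section \ref{sect-CKN}. Throughout, $B_r$ is the ball of radius $r$ centered at $0$, $|E|$ is the Lebesgue measure of $E$, and $C$ is a positive constant depending only on the parameters.

\section{The Gagliardo-Nirenberg inequality with a Coulomb term - Proof of Theorem \ref{thm1}}\label{sect-GN}

The first subsection contains the choice of the radius, and the second the summation over the layers. Besides basic integration theory, we use two standard facts about weak gradients when $s=1$. The first is the chain rule for absolute values and truncations. The second is the estimate
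\begin{equation}\label{transl}
\|v(\cdot+h)-v\|_{L^p(\R^d)}\le|h|\,\|\nabla v\|_{L^p(\R^d)} \quad \text{for } v\in W^{1,p}(\R^d),\ 1\le p<\infty.
\end{equation}

\subsection{Preliminaries}

Let $0<s\le1$, and let $u\ge0$ be a bounded measurable function with compact support and $S(u)<\infty$. For $t>0$, set $E_t=\{2t<u\le4t\}$,
\[
S_t=
\begin{cases}
\displaystyle \int_{E_t}\int_{\R^d}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}} \, dy \, dx & \text{if } s<1,\\[10pt]
\displaystyle \int_{E_{t/2}}|\nabla u|^p \, dx & \text{if } s=1,
\end{cases}
\qquad
D_t=\int_{E_t}\int_{\R^d}\frac{u(x)^qu(y)^q}{|x-y|^{d-\alpha}} \, dy \, dx.
\]
As $t$ runs over $2^\Z=\{2^k : k\in\Z\}$, the layers $E_t$ form a partition of $\{u>0\}$. Hence
\begin{equation}\label{sums}
\sum_{t\in2^\Z}S_t\le S(u), \qquad \sum_{t\in2^\Z}D_t\le D(u), \qquad I:=\int_{\R^d}u^\gamma \, dx\le4^\gamma\sum_{t\in2^\Z}t^\gamma|E_t|.
\end{equation}

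\begin{lem}\label{lem-radius}
Let $c=\frac12\min\{1,|B_1|\}$. If $|E_t|>0$, then there is $r>0$ such that
\begin{equation}\label{three}
S_t\ge c\,t^pr^{-sp}|E_t|, \qquad D_t\ge c\,t^{2q}r^\alpha|E_t|, \qquad I\ge c\,t^\gamma r^d.
\end{equation}
\end{lem}

\begin{proof}
Write $E=E_t$ and $F=\{u>t\}$, and consider
\[
\psi(h)=\big|\{x\in E : x+h\in F\}\big|=\int_{\R^d}\mathbf 1_E(x)\mathbf 1_F(x+h) \, dx.
\]
This function is continuous, because translations are continuous in $L^1$. It satisfies $\psi(0)=|E|$ and $\int_{\R^d}\psi=|E||F|<\infty$. Its mean over $B_r$ is therefore continuous in $r$, tends to $|E|$ as $r\to0$, and tends to $0$ as $r\to\infty$. Choose $r$ for which this mean equals $|E|/2$. Then the two sets
\[
P=\{(x,h)\in E\times B_r : u(x+h)>t\}, \qquad Q=\{(x,h)\in E\times B_r : u(x+h)\le t\}
\]
both have measure $\frac12|E||B_r|$.

Since $|P|\le\int_{\R^d}\psi=|E||F|$, we get $I\ge t^\gamma|F|\ge\frac12t^\gamma|B_r|$. This is the third bound.

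Substituting $y=x+h$ in $D_t$ and integrating only over $P$, we get $D_t\ge t^{2q}r^{\alpha-d}|P|$. This is the second bound.

On $Q$ we have $u(x)>2t$ and $u(x+h)\le t$. If $s<1$, this gives $S_t\ge t^pr^{-d-sp}|Q|$, which is the first bound. If $s=1$, let $v=\min\{(u-t)_+,t\}$. Then $v(x)-v(x+h)=t$ on $Q$, and $|\nabla v|\le|\nabla u|\mathbf 1_{E_{t/2}}$ a.e. By \eqref{transl},
\[
t^p|Q|\le\int_{B_r}\|v(\cdot+h)-v\|_{L^p(\R^d)}^p \, dh\le|B_r|\,r^pS_t,
\]
which is again the first bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

By Remark \ref{rem-s}, $s>0$. We may assume that $g\not\equiv0$. Then $S(g)$ and $D(g)$ are positive, so we may also assume that they are finite. Let $u=\min\{|g|,n\}$ with $n\ge1$. Then $S(u)\le S(g)$, $D(u)\le D(g)$, and $0<I<\infty$.

Set $\beta=\beta_1+\beta_2$ and $\beta_3=\beta-1/\gamma$. By \eqref{cond}, $\beta_3\ge0$, and \eqref{scaling} can be written as
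\[
p\beta_1+2q\beta_2+\gamma\beta_3=\gamma\beta \quad \text{and} \quad -sp\beta_1+\alpha\beta_2+d\beta_3=0.
\]
Raise the three inequalities in \eqref{three} to the powers $\beta_1$, $\beta_2$, $\beta_3$ and multiply them. The radius cancels, leaving
\[
S_t^{\beta_1}D_t^{\beta_2}I^{\beta_3}\ge c^{\beta+\beta_3}\big(t^\gamma|E_t|\big)^\beta.
\]
This also holds when $|E_t|=0$. Taking $\beta$-th roots, and using \eqref{sums} and H\"older's inequality, we obtain
\[
I\le C\,I^{\beta_3/\beta}\sum_{t\in2^\Z}S_t^{\beta_1/\beta}D_t^{\beta_2/\beta}\le C\,I^{\beta_3/\beta}\,S(g)^{\beta_1/\beta}D(g)^{\beta_2/\beta}.
\]
Since $1-\beta_3/\beta=1/(\beta\gamma)$, this means that $I^{1/\gamma}\le C\,S(g)^{\beta_1}D(g)^{\beta_2}$. Letting $n\to\infty$ gives \eqref{GN}. \qed

\begin{remark}
The proof gives the constant $4^{\beta\gamma}c^{-\beta-\beta_3}$ in \eqref{GN}. It also applies when $\beta_2=0$, $s>0$, and $sp<d$, with the factors involving $D$ left out. In that case it proves the Sobolev inequality.
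\end{remark}

\section{The Caffarelli-Kohn-Nirenberg inequality with a Coulomb term - Proof of Theorem \ref{thm2}}\label{sect-CKN}

We first derive from Theorem \ref{thm1} an estimate on a fixed annulus, and then rescale and sum it.

\subsection{An estimate on an annulus}

In this section
\[
\cA=\{1\le|x|<2\}, \qquad U=\{1/2<|x|<4\}, \qquad \Omega=\{1/4<|x|<8\}.
\]

\begin{lem}\label{lem-annulus}
Let the parameters be as in Theorem \ref{thm1}, let $1\le\gamma'\le\gamma$, and let $\lambda\in\{1/2,2\}$. Let $u\ge0$ be bounded and measurable on $\Omega$, with $S(u,\Omega)<\infty$. Then the function $w(x)=\big(u(x)-u(\lambda x)\big)_+$, $x\in U$, satisfies
\[
\|w\|_{L^{\gamma'}(\cA)}\le C\,S(u,\Omega)^{\beta_1}D(u,\Omega)^{\beta_2}.
\]
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{claim}
S(w,U)+\int_Uw^p \, dx\le C\,S(u,\Omega).
\end{equation}
For the first term, use the triangle inequality, the fact that $z\mapsto z_+$ is $1$-Lipschitz, and $S(u(\lambda\,\cdot),U)=\lambda^{sp-d}S(u,\lambda U)$ with $\lambda U\subset\Omega$. For the second term, when $s<1$, integrate
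\[
w(x)^p\le2^{p-1}\big(|u(x)-u(y)|^p+|u(\lambda x)-u(y)|^p\big)
\]
over $(x,y)\in U\times\Omega$, and recall that $\Omega$ is bounded. When $s=1$, apply Minkowski's inequality to the identity $u(\lambda x)-u(x)=\int_1^\lambda x\cdot\nabla u(\theta x) \, d\theta$, valid for a.e.\ $x\in U$, and note that $\theta U\subset\Omega$ for $1/2\le\theta\le2$. This proves \eqref{claim}.

Fix $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ on $\cA$, and let $f=\chi w$, extended by zero to $\R^d$. Then
\begin{equation}\label{cutoff}
S(f)\le C\,S(w,U)+C\int_Uw^p \, dx.
\end{equation}
For $s=1$ this is the product rule. For $s<1$, by symmetry it suffices to consider pairs $(x,y)$ with $x\in U$. For these,
\[
|f(x)-f(y)|\le w(x)|\chi(x)-\chi(y)|+\mathbf 1_U(y)|w(x)-w(y)|,
\]
and $\int_{\R^d}|\chi(x)-\chi(y)|^p|x-y|^{-d-sp} \, dy\le C$ because $\chi$ is bounded and Lipschitz. Hence \eqref{cutoff} holds in both cases.

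It follows that $S(f)\le C\,S(u,\Omega)$. Also $D(f)\le D(u,\Omega)$, since $0\le f\le u\mathbf 1_\Omega$. As $\|w\|_{L^{\gamma'}(\cA)}\le C\|f\|_{L^\gamma(\R^d)}$ by H\"older's inequality, it remains only to apply Theorem \ref{thm1} to $f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Set $\beta=\beta_1+\beta_2$. Each of \eqref{condA} and \eqref{condB} implies \eqref{cond}, so $s>0$. We may assume that $g\not\equiv0$. Then $D_*(g)>0$, and the condition on the support of $g$ gives $S_*(g)>0$. We may therefore assume that both energies are finite. By monotone convergence, it is enough to bound $\||x|^{\tau'}u\|_{L^{\gamma'}}$ for $u=\min\{|g|,n\}$, uniformly in $n$.

\medskip
\noindent\textit{Step 1: Reduction to a sum over annuli.} Take $\lambda=2$ in case (i) and $\lambda=1/2$ in case (ii), and let $w(x)=\big(u(x)-u(\lambda x)\big)_+$. From $u\le w+u(\lambda\,\cdot)$ and a change of variables,
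\[
\big\||x|^{\tau'}u\big\|_{L^{\gamma'}}\le\big\||x|^{\tau'}w\big\|_{L^{\gamma'}}+2^{-|\kappa|}\big\||x|^{\tau'}u\big\|_{L^{\gamma'}}.
\]
The last norm is finite: $u$ is bounded, and it vanishes near infinity if $\kappa>0$ and near the origin if $\kappa<0$. The last term can thus be absorbed. With $m_j=\||x|^{\tau'}w\|_{L^{\gamma'}(2^j\cA)}$, it now suffices to show that
\begin{equation}\label{goal}
\|(m_j)\|_{\ell^{\gamma'}(\Z)}\le C\,S_*(g)^{\beta_1}D_*(g)^{\beta_2}.
\end{equation}

Let $X_j=S_*(u,2^j\Omega)$ and $Y_j=D_*(u,2^j\Omega)$. No point lies in more than five of the sets $2^j\Omega$, so
\begin{equation}\label{overlap}
\sum_jX_j\le5\,S_*(g) \quad \text{and} \quad \sum_jY_j\le5\,D_*(g).
\end{equation}
On $2^j\Omega$, $|x|$ is comparable to $2^j$. Hence $u_j=u(2^j\,\cdot)$ satisfies, in the notation \eqref{mu},
\[
S(u_j,\Omega)\le C\,2^{-j\mu_1}X_j, \qquad D(u_j,\Omega)\le C\,2^{-j\mu_2}Y_j,
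\]
and $m_j\le C\,2^{j\kappa}\|(u_j-u_j(\lambda\,\cdot))_+\|_{L^{\gamma'}(\cA)}$. Call a pair $(b_1,b_2)$ \emph{admissible} if it can play the role of $(\beta_1,\beta_2)$ in Theorem \ref{thm1}, with some exponent $\tilde\gamma\ge\gamma'$ in the role of $\gamma$. For such a pair, Lemma \ref{lem-annulus} applied to $u_j$ gives
\begin{equation}\label{mj}
m_j\le C\,2^{j(\kappa-b_1\mu_1-b_2\mu_2)}X_j^{b_1}Y_j^{b_2}.
\end{equation}
The pair $(\beta_1,\beta_2)$ is admissible, and $\kappa=\beta_1\mu_1+\beta_2\mu_2$ by \eqref{scaling} and \eqref{kappa}.

\medskip
\noindent\textit{Step 2: Proof of \eqref{goal} under \eqref{condA}.} By \eqref{mj}, $m_j\le C\,X_j^{\beta_1}Y_j^{\beta_2}$. Since $1/\beta\le\gamma'$, H\"older's inequality yields
\[
\|(m_j)\|_{\ell^{\gamma'}}\le\Big(\sum_jm_j^{1/\beta}\Big)^\beta\le C\Big(\sum_jX_j\Big)^{\beta_1}\Big(\sum_jY_j\Big)^{\beta_2},
\]
and \eqref{goal} follows from \eqref{overlap}.

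\medskip
\noindent\textit{Step 3: Proof of \eqref{goal} under \eqref{condB}.} In view of Step 2, we may assume that $\beta\gamma'<1<\beta\gamma$, and in particular $\gamma'<\gamma$. The two pairs
\[
(b_1,b_2)=\Big(\beta_1\pm\frac\eps p,\ \beta_2\mp\frac\eps{2q}\Big)
\]
satisfy $pb_1+2qb_2=1$. The corresponding exponents $\tilde\gamma$, defined by the second identity in \eqref{scaling}, tend to $\gamma$ as $\eps\to0$. So both pairs are admissible for some small $\eps>0$ depending only on the parameters. Using them in \eqref{mj}, together with $X_j\le S_*(g)$ and $Y_j\le D_*(g)$, we get
\[
m_j\le C\,S_*(g)^{\beta_1}D_*(g)^{\beta_2}\min\{\rho_j,1/\rho_j\}^\eps, \quad \text{where } \rho_j=2^{j\delta}\,\frac{S_*(g)^{1/p}}{D_*(g)^{1/(2q)}}.
\]
Since $\delta\ne0$, summing two geometric series gives
\[
\sum_j\min\{\rho_j,1/\rho_j\}^{\eps\gamma'}\le\frac{2}{1-2^{-|\delta|\eps\gamma'}}.
\]
This proves \eqref{goal}, and with it Theorem \ref{thm2}. \qed

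\begin{thebibliography}{99}

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux, and L. Saloff-Coste, \emph{Sobolev inequalities in disguise}, Indiana Univ. Math. J. \textbf{44} (1995), 1033--1074.

\bibitem{BFV} J. Bellazzini, R. L. Frank, and N. Visciglia, \emph{Maximizers for Gagliardo-Nirenberg inequalities and related non-local problems}, Math. Ann. \textbf{360} (2014), 653--673.

\bibitem{BGMMVS} J. Bellazzini, M. Ghimenti, C. Mercuri, V. Moroz, and J. Van Schaftingen, \emph{Sharp Gagliardo-Nirenberg inequalities in fractional Coulomb-Sobolev spaces}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8285--8310.

\bibitem{CKN} L. Caffarelli, R. Kohn, and L. Nirenberg, \emph{First order interpolation inequalities with weights}, Compositio Math. \textbf{53} (1984), 259--275.

\bibitem{CO} E. Cinti and F. Otto, \emph{Interpolation inequalities in pattern formation}, J. Funct. Anal. \textbf{271} (2016), 3348--3392.

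\bibitem{CSC} T. Coulhon and L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana \textbf{9} (1993), 293--314.

\bibitem{Gustin} W. Gustin, \emph{Boxing inequalities}, J. Math. Mech. \textbf{9} (1960), 229--239.

\bibitem{KM} H. Kn\"upfer and C. B. Muratov, \emph{On an isoperimetric problem with a competing nonlocal term II: The general case}, Comm. Pure Appl. Math. \textbf{67} (2014), 1974--1994.

\bibitem{Ledoux} M. Ledoux, \emph{On improved Sobolev embedding theorems}, Math. Res. Lett. \textbf{10} (2003), 659--669.

\bibitem{Lions81} P.-L. Lions, \emph{Some remarks on Hartree equation}, Nonlinear Anal. \textbf{5} (1981), 1245--1256.

\bibitem{Lions87} P.-L. Lions, \emph{Solutions of Hartree-Fock equations for Coulomb systems}, Comm. Math. Phys. \textbf{109} (1987), 33--97.

\bibitem{LNP} D. Lundholm, P. T. Nam, and F. Portmann, \emph{Fractional Hardy-Lieb-Thirring and related inequalities for interacting systems}, Arch. Ration. Mech. Anal. \textbf{219} (2016), 1343--1382.

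\bibitem{MN} A. Mallick and H.-M. Nguyen, \emph{Gagliardo-Nirenberg and Caffarelli-Kohn-Nirenberg interpolation inequalities associated with Sobolev-Coulomb spaces}, arXiv:2110.13198 (2021).

\bibitem{Mazya} V. Maz'ya, \emph{Sobolev spaces with applications to elliptic partial differential equations}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{MMVS} C. Mercuri, V. Moroz, and J. Van Schaftingen, \emph{Groundstates and radial solutions to nonlinear Schr\"odinger-Poisson-Slater equations at the critical frequency}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Art. 146.

\bibitem{Ng} H.-M. Nguyen, \emph{Some inequalities related to Sobolev norms}, Calc. Var. Partial Differential Equations \textbf{41} (2011), 483--509.

\bibitem{NS} H.-M. Nguyen and M. Squassina, \emph{Fractional Caffarelli-Kohn-Nirenberg inequalities}, J. Funct. Anal. \textbf{274} (2018), 2661--2672.

\bibitem{PS} A. C. Ponce and D. Spector, \emph{A boxing inequality for the fractional perimeter}, arXiv:1703.06195 (2017).

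\bibitem{SV} O. Savin and E. Valdinoci, \emph{Density estimates for a nonlocal variational model via the Sobolev inequality}, SIAM J. Math. Anal. \textbf{43} (2011), 2675--2687.

\end{thebibliography}

\end{document}
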